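\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[height=23cm,width=17cm,centering]{geometry}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Lt}{\otimes^{L}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{step}{Step}

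\begin{document}

\begin{center}
{\Large\sc Derived equivalence classification of the Jacobian algebras\\[2pt]
of separated triangulations of punctured surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify up to derived equivalence the Jacobian algebras of separated triangulations of surfaces with punctures and boundary. The genus and the numbers of punctures and boundary components are arbitrary. Punctures are assumed to have valence at least three, and separated means that no boundary segment lies in a triangle with a puncture. If the boundary segments are kept as vertices of the quiver, the separation hypothesis is not needed. The complete invariant is a labelled bipartite graph which can be read off the triangulation. It records how the surface splits into regions containing the boundary, which carry gentle algebras, and regions containing the punctures, which carry symmetric algebras. We recover this splitting from the action of the Nakayama functor on the derived category, and we construct the derived equivalences by gluing silting objects over the Ginzburg algebra.
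\end{abstract}

\section{Introduction}

\subsection{The problem}

A triangulation of a marked surface determines a quiver \cite{FST} and a potential \cite{LF1}, and hence a Jacobian algebra in the sense of \cite{DWZ}. The cluster-tilted algebras of types $A$, $\tilde A$ and $D$ arise in this way from the disc, the annulus and the once-punctured disc. All triangulations of a surface with boundary give the same cluster category, but their Jacobian algebras need not be derived equivalent. One would like to know when they are.

For cluster-tilted algebras this question was answered in type $A$ by Buan and Vatne \cite{BV}, in type $\tilde A$ by Bastian \cite{Ba} and in type $E$ by Bastian, Holm and Ladkani \cite{BHLE}. For general surfaces two extreme cases are understood. Without punctures the algebras are gentle \cite{ABCP}. Their classification is due to Ladkani (see the introduction of \cite{BHLD}) and is now part of that of all gentle algebras \cite{APS,Op}. Without boundary the algebras are symmetric, and each surface gives a single derived equivalence class \cite{La12,La16}.

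When punctures and boundary are both present, the algebras are in general neither gentle nor symmetric. The once-punctured disc is studied in \cite{BHLD}, where it is singled out as the simplest case of this kind. The classification in \cite{ALP} concerns different algebras, of global dimension two. In the present paper we treat arbitrary surfaces with punctures and boundary.

\subsection{Main results}

Let $S$ be a compact connected oriented surface with non-empty boundary, with marked points on every boundary component and at least one puncture. By a \emph{triangulation} we mean an ideal triangulation in which every puncture has valence at least three. The quiver of a triangulation $T$ has a vertex for each arc and an arrow for each angle between two arcs. The potential is the sum of the $3$-cycles given by the triangles minus the sum of the cycles around the punctures. We denote the Jacobian algebra by $J_T$.

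We call $T$ \emph{separated} if no boundary segment is a side of a triangle having a puncture as a vertex. An arc is \emph{outer} if both its ends lie on the boundary, \emph{inner} if both are punctures, and a \emph{spoke} otherwise.

A triangle with vertices of both kinds has exactly two spokes among its sides. Such triangles therefore form cyclic chains, which we call \emph{rings}. A ring consists of $u\geq 0$ triangles with two vertices at punctures and $v\geq 1$ triangles with one. It contains a simple closed curve crossing each of its $u+v$ spokes once. Cut $S$ along all these curves. The pieces containing boundary of $S$ are the \emph{outer regions}, and the pieces containing punctures are the \emph{cores}. The inner arcs in a core form a connected graph, which is a single point if $u=0$ for an adjacent ring. The outer arcs of an outer region $O$ define an idempotent $e_O$, and we shall see that $G_O=e_OJ_Te_O$ is a gentle algebra.

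Let $\cG(T)$ be the bipartite graph whose vertices are the outer regions and the cores and whose edges are the rings. We label it as follows.

\begin{center}
\begin{tabular}{|l|l|}
\hline
Part of $\cG(T)$ & Label\\ \hline
ring & the pair $(u,v)$\\ \hline
core & its genus, its number of punctures, and whether its graph of inner arcs is bipartite\\ \hline
outer region $O$ & the derived equivalence class of the gentle algebra $G_O$\\ \hline
\end{tabular}
\end{center}

\noindent By \cite{APS} the last label amounts to finitely many integers, which we list in Section~\ref{s:num}.

\begin{thm*}
The following conditions are equivalent for separated triangulations $T$ and $T'$ of two surfaces as above:
\begin{enumerate}
\item[\emph{(a)}] The labelled graphs $\cG(T)$ and $\cG(T')$ are isomorphic;
\item[\emph{(b)}] The algebras $J_T$ and $J_{T'}$ are derived equivalent.
\end{enumerate}
\end{thm*}

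For any triangulation $T$ one can also keep the boundary segments as vertices of the quiver, with an arrow for every angle and a term of the potential for every triangle. This is the quiver used for cluster algebras with boundary coefficients. Let $\widetilde J_T$ be its Jacobian algebra, and let $T^+$ be obtained from $T$ by gluing a new triangle to each boundary segment. Then $\widetilde J_T=J_{T^+}$ and $T^+$ is separated, so for these algebras the separation hypothesis disappears.

\begin{cor}\label{c:frozen}
For any two triangulations $T$ and $T'$, the algebras $\widetilde J_T$ and $\widetilde J_{T'}$ are derived equivalent if and only if $\cG(T^+)\simeq\cG(T'^+)$.
\end{cor}

We record two further consequences.

\begin{cor}\label{c:surface}
If separated triangulations of two marked surfaces have derived equivalent Jacobian algebras, then the marked surfaces are homeomorphic.
\end{cor}

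\begin{cor}\label{c:op}
If $T$ is separated, then $J_T$ is derived equivalent to its opposite algebra.
\end{cor}

\subsection{Comparison with the other classifications}

In types $A$ and $E$ the Cartan matrix detects the derived equivalence classes, and the equivalences come from good mutations \cite{BV,BHLE,La10}. Our proof needs other tools in both directions.

To distinguish algebras we use the rates at which the Nakayama functor shifts objects. For gentle algebras this idea underlies the invariant of Avella-Alaminos and Geiss \cite{AAG}. Here it shows that the decomposition into outer regions, rings and cores is determined by the derived category. The labels of the cores resemble the invariants of Brauer graph algebras found by Antipov \cite{An} and shown to be complete by Opper and Zvonareva \cite{OZ}.

To construct equivalences we change one piece at a time and glue by silting reduction \cite{IY}. For the outer regions we rely on \cite{APS,Op}. For the cores we rely on the classification of line fields \cite{LP} and on a preprint of Qiu and Zhou \cite{QZ25}, which is used only in Section~\ref{s:core}.

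The theorem does not settle the problem for all triangulations. It excludes punctures of valence one or two. For the algebras $J_T$ it also excludes boundary segments lying in a triangle with a puncture. Such segments occur in the standard forms $(d_3)$ of \cite{BHLD}, about which we prove nothing.

\section{Assembling the proof}

We work over an algebraically closed field $K$, with right modules and with paths composed from left to right. We write $D=\Hom_K(-,K)$ and $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. The projective, injective and simple modules at a vertex $x$ are $P_x$, $I_x$ and $S_x$. A \emph{block} of a triangulated category is an indecomposable direct factor.

\subsection{Slopes as derived invariants}

Let $A$ be a finite-dimensional algebra of injective dimension at most one on both sides. Finite-dimensional Jacobian algebras have this property \cite{Am,KR}. The Nakayama functor $\nu=-\Lt_ADA$ is an autoequivalence of $\cD^b(A)$, and $\Hom(P,X)\simeq D\Hom(X,\nu P)$ for $P\in\per A$. We put
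\[
F=\nu^{-1}[1].
\]
This functor preserves $\cD^{\leq0}$. Derived equivalent algebras are related by an equivalence which commutes with $\nu$ \cite{Ri}.

\begin{dfn}
An object $X\in\cD^b(A)$ is \emph{periodic} of \emph{slope} $m/n$ if $F^nX\simeq X[m]$ with $n>0$. It \emph{drifts} if for every $k$ we have $F^nX\in\cD^{\leq -k}$ for all large $n$.
\end{dfn}

Both notions are preserved by such an equivalence, since it has finite cohomological amplitude.

\begin{lemma}\label{l:slope}
If $X$ and $Y$ are periodic of different slopes, then $\Hom^*(X,Y)=0$.
\end{lemma}
\begin{proof}
A suitable power of $F$ gives $\Hom(X,Y[j])\simeq\Hom(X,Y[j+c])$ for all $j$ and some $c\neq0$. These spaces vanish for $j\ll0$.
\end{proof}

\subsection{Tilting complexes from the Ginzburg algebra}

Let $\Gamma$ be the complete Ginzburg algebra of a quiver with potential whose Jacobian algebra $J=H^0\Gamma$ is finite-dimensional. The category $\per\Gamma$ is Hom-finite. It contains every dg module $Z$ with finite-dimensional total cohomology, and $D\Hom(Z,Y)\simeq\Hom(Y,Z[3])$ for such $Z$ \cite{Am,Ke,KY}. Write $\pi=-\Lt_\Gamma J$, and $\iota$ for its right adjoint, the restriction.

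Every object of $\per\Gamma$ is a minimal twisted complex of shifted summands of $\Gamma$ \cite{Pl}, and $\pi$ sends it to a minimal complex with the same terms. In particular $\pi$ reflects zero objects. For an idempotent $e$ we have $Y\in\thick(e\Gamma)$ if and only if $\pi Y\in\thick(eJ)$.

\begin{prop}\label{p:twist}
There is an autoequivalence $\nu$ of $\per\Gamma$ with $\pi\nu\simeq\nu\pi$. Putting $F=\nu^{-1}[1]$, there are triangles
\begin{align}
FY[1]\to Y\to\iota\pi Y\to FY[2]&&&(Y\in\per\Gamma),\label{e:tr1}\\
FW[2]\to\pi\iota W\to W\to FW[3]&&&(W\in\cD^b(J)),\label{e:tr2}
\end{align}
in which the second maps are the unit and the counit. The functor $F$ preserves $\cD^{\leq0}$.
\end{prop}
\begin{proof}
Let $I=\tau_{\leq-1}\Gamma$, so that there is a triangle of bimodules $I\to\Gamma\to J\to I[1]$. For a simple module $L$ we have $\Hom(I,L[j])=0$ for $j\leq0$. For $j\geq3$ this space is $\Hom(J,L[j+1])\simeq D\Hom(L,J[2-j])=0$. Hence $I\in\add\Gamma[1]*\add\Gamma[2]$, and $\Hom(I,I[j])=0$ for $j\geq2$.

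By duality $\Hom(J,\Gamma[j])=0$ for $j\neq3$, so $H^j\Gamma\simeq\Hom(I,\Gamma[j])$ for $j\leq1$. Since $\Hom(I,J[j])=0$ for $j\leq0$, the map $\Hom(I,I[j])\to\Hom(I,\Gamma[j])$ is bijective for $j\leq0$ and injective for $j=1$. Thus $\Gamma\simeq\RHom_\Gamma(I,I)$. The two-term presilting object $I[-1]$ has as many summands as $\Gamma$, so it is silting by Bongartz completion. Therefore $I$ is an invertible bimodule.

For $j\geq1$ we have $\Hom(I,J[j])\simeq D\Hom(J,J[2-j])$. This is $DJ$ for $j=2$ and zero otherwise, as $\Ext^1_\Gamma(J,J)=\Ext^1_J(J,J)=0$. So $\RHom_\Gamma(I,J)\simeq DJ[-2]$ as bimodules. The same argument for left modules gives $I^{-1}\Lt_\Gamma J\simeq DJ[-2]$. Put $\nu=-\Lt_\Gamma I^{-1}[2]$. Then $\pi\nu\simeq\nu\pi$ and $F=-\Lt_\Gamma I[-1]$, which gives \eqref{e:tr1} and the last assertion.

Finally let $B$ be the fibre of the multiplication $J\Lt_\Gamma J\to J$. As a $\Gamma$-$J$-bimodule it is $I\Lt_\Gamma J[1]$, so $B\Lt_JDJ\simeq J[3]$. As this complex is concentrated in one degree, the isomorphism is one of $J$-bimodules. This gives \eqref{e:tr2}.
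\end{proof}

\begin{lemma}\label{l:compare}
Let $Y,Y'\in\per\Gamma$ and suppose that $\Hom(\pi Y,F^n\pi Y'[j])=0$ for all $n\geq0$ and $j>s$. Then $\Hom(Y,Y'[j])\simeq\Hom(\pi Y,\pi Y'[j])$ for all $j\geq s$.
\end{lemma}
\begin{proof}
Fix $j\geq s$. The space $\Hom(Y,F^nY'[n+j])$ vanishes for large $n$. By \eqref{e:tr1} applied to $F^nY'$ and descending induction, it vanishes for all $n\geq1$. Now use \eqref{e:tr1} for $Y'$.
\end{proof}

For a set $\Sigma$ of vertices, let $\cP(\Sigma)$ and $\cD(\Sigma)$ be the thick subcategories of $\cD^b(J)$ generated by the projective and by the simple modules at these vertices. Thus $\cD(\Sigma)$ is the right orthogonal of $\cP(\Sigma^c)$.

\begin{lemma}\label{l:orth}
If $\cD(\Sigma)$ is $\nu$-invariant, and $\Sigma'$ is disjoint from $\Sigma$ and not joined to it by an arrow, then $\Hom^*(\cD(\Sigma),\cD(\Sigma'))=0$.
\end{lemma}
\begin{proof}
Let $X\in\cD(\Sigma)$ and $Y\in\cD(\Sigma')$. Simple $\Gamma$-modules at distinct non-adjacent vertices are orthogonal, so $\Hom^*(\pi\iota X,Y)=0$. By \eqref{e:tr2} and induction, $\Hom(X,Y[j])\simeq\Hom(F^nX[3n],Y[j])$ for all $n$. This vanishes for large $n$.
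\end{proof}

\begin{dfn}
A presilting object $X$ of $\per\Gamma$ or of $\per J$ is \emph{stable} if $\thick X$ is invariant under $\nu^{\pm1}$ and $\Hom(X,FX[j])=0=\Hom(X,\nu X[j])$ for all $j>0$.
\end{dfn}

If $X$ is stable and $\Psi\in\{F,\nu\}$, then $\Psi^{-1}X\in\add X[-n]*\dots*\add X$ for some $n$. Hence, for every $s$,
\begin{equation}\label{e:pres}
\Psi\ \text{ preserves the class }\ \{Y:\Hom(X,Y[j])=0\text{ for all }j>s\}.
\end{equation}
If $\cP(\Sigma)$ is $\nu$-invariant, then $\nu$ restricts to its Serre functor. A tilting object of $\cP(\Sigma)$ is then stable as soon as its endomorphism algebra has injective dimension at most one. In particular $J$ is stable, and so is $\Gamma$ by Lemma~\ref{l:compare}.

We shall use silting reduction \cite[Section~3]{IY}. For a presilting object $X$, the silting objects having $X$ as a summand correspond bijectively to those of the quotient by $\thick X$. If $\Hom(Y,X[j])=0=\Hom(X,Y'[j])$ for all $j>0$, then the spaces $\Hom(Y,Y'[j])$ with $j>0$ are unchanged in the quotient.

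\begin{prop}\label{p:stable}\
\begin{enumerate}
\item[\emph{(a)}] If $M$ is a stable silting object of $\per\Gamma$, then $\pi M$ is a tilting complex over $J$ and $\End\pi M\simeq\End M$.
\item[\emph{(b)}] Let $X$ be a stable summand of a silting object $M$ of $\per\Gamma$. Then $M$ is stable if and only if its image in $\per\Gamma/\thick X$ is stable.
\item[\emph{(c)}] Let $X\in\per J$ be stable with $\thick X=\thick(eJ)$. Then $X\simeq\pi Y$ for a stable $Y$ with $\thick Y=\thick(e\Gamma)$ and $\End Y\simeq\End X$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By \eqref{e:tr1}, $\Hom(M,M[j])\simeq\Hom(\pi M,\pi M[j])$ for $j\geq0$. The same triangle for $\nu M$ shows that $D\Hom(\pi M,\pi M[-j])\simeq\Hom(\pi M,\nu\pi M[j])=0$ for $j>0$. Clearly $\pi M$ generates $\per J$.

(b) Let $\Psi\in\{F,\nu\}$. By \eqref{e:pres}, $\Hom(X,\Psi M[j])=0$ for $j>0$. So $\Hom(M,\Psi M[j])$ can be computed in the quotient for $j>0$.

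(c) By \eqref{e:pres}, $\Hom(X,F^nX[j])=0$ for $n\geq0$ and $j>0$. We construct objects $Y_n\in\per\Gamma$ with
\[
\pi Y_n\simeq X\oplus W_n,\qquad W_n=F^{n+1}X[n+2].
\]
For $Y_0=\iota X$ this holds because \eqref{e:tr2} splits. Let $Y_{n+1}$ be the fibre of the map $Y_n\to\iota W_n$ adjoint to the projection $\pi Y_n\to W_n$. By \eqref{e:tr2} and the octahedral axiom, $\pi Y_{n+1}$ is the fibre of a map $X\to FW_n[2]$. This map is zero, so $\pi Y_{n+1}\simeq X\oplus W_{n+1}$.

For large $n$, all terms of the minimal complex of $W_n$ lie in lower degrees than those of $X$. The terms of higher degree in the minimal twisted complex $Y_n$ then form a subobject $Y$ with $\pi Y\simeq X$. We have $Y\in\thick(e\Gamma)$. Lemma~\ref{l:compare} gives $\End Y\simeq\End X$ and the vanishing of the positive morphisms from $Y$ to $Y$, $FY$ and $\nu Y$.

Let $Z\in\thick(e\Gamma)$ be non-zero, and let $s$ be maximal with $\Hom(X,\pi Z[s])\neq0$. By \eqref{e:pres} and Lemma~\ref{l:compare}, the minimal right $\add X[-s]$-approximation of $\pi Z$ lifts to a map from $\add Y[-s]$ to $Z$. Replace $Z$ by its cone and repeat. As $X$ is silting in $\thick(eJ)$, after finitely many steps $\pi Z=0$, and hence $Z=0$. So $\thick Y=\thick(e\Gamma)$, which is $\nu$-invariant because $\thick(eJ)$ is.
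\end{proof}

When $\Gamma$ comes from a triangulation of $S$, the endomorphism algebras in (a) are known. A silting object $M$ becomes a cluster-tilting object, with the same endomorphism algebra, in the cluster category \cite{Am,IY}. The basic cluster-tilting objects are the tagged triangulations of $S$, and mutation is the flip \cite{QZ17}. The endomorphism algebra is the Jacobian algebra of the tagged triangulation \cite{KY,LF4}. Up to isomorphism it does not depend on the non-zero scalars in the potential \cite{GLS}, nor on changing all tags at a puncture.

\subsection{Jacobian algebras of triangulations}

The arcs at a boundary point $m$ form a linearly ordered \emph{fan} $x_1\to\dots\to x_r$. The arcs at a puncture form a cycle. We call a path a \emph{turn} if it runs along one fan or one such cycle. Write $J=J_T$.

\begin{lemma}\label{l:basis}
For any triangulation $T$, the following elements form a basis of $J$:
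\begin{itemize}
\item the trivial paths, and the non-trivial turns at boundary points;
\item the turns of length $1,\dots,n-1$ at each puncture of valence $n$, except the turns of length $n-1$ whose missing angle is opposite to a boundary segment;
\item for each inner arc, the full turn around either of its ends.
\end{itemize}
The product of two consecutive arrows of a triangle is the turn of length $n-1$ at the third vertex if this is a puncture of valence $n$, and is zero otherwise. A path containing both two consecutive arrows of a triangle and a turn of length two is zero. For an inner arc $k$ we have $P_k\simeq I_k$, and the idempotent subalgebra on the inner arcs is symmetric.
\end{lemma}
\begin{proof}
Cap the boundary components by finely triangulated discs, so as to obtain a triangulation of a closed surface with all valences at least three which is not the tetrahedron. Its Jacobian algebra $\widehat J$ is symmetric and has the description above, every marked point now being a puncture \cite{La12,La16,ES}. The algebra $J$ is the quotient of $\widehat J$ by the idempotents of the arcs not in $T$. This ideal is spanned by the basis elements which equal a path through one of these arcs, and the remaining basis elements are those listed. None of the removed elements starts at an inner arc of $T$, which gives the last assertions.
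\end{proof}

Suppose from now on that $T$ is separated. Then every non-empty fan begins and ends with an outer arc. Let $M_m$ be the uniserial module running along the fan at $m$, which we call a \emph{thread}. A triangle with a side on the boundary is an \emph{ear} if it has two such sides. If the triangle before $x_1$ is an ear, then $M_m=P_{x_1}$. Otherwise it has a second outer side $y$, and $0\to P_y\to P_{x_1}\to M_m\to0$ is exact.

Applying $\nu$, we find that $\nu M_m$ is the neighbouring thread in the first case and its shift by $[1]$ in the second. So on a boundary component with $d$ ears and $f$ other triangles having a side on it, $F$ permutes the threads up to shift, and they are periodic of slope $d/(d+f)$.

For a spoke $a$ from $m$ to a puncture $p$, let $a\to a^+$ be the arrow at $p$, and let $a^-$ be the third side of the triangle containing this angle. Exactly one of $a^+$ and $a^-$ is a spoke. Call it $a^*$, and put $\eps_a=0$ if $a^*=a^+$ and $\eps_a=1$ if $a^*=a^-$. The map $a\mapsto a^*$ rotates each ring, and $\eps_a=1$ for $u$ of its spokes.

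\begin{lemma}\label{l:res}
For an outer arc $c$ with ends $m,m'$ and a spoke $a$ with boundary end $m$, there are exact sequences
\[
0\to P_c\to M_m\oplus M_{m'}\to I_c\to0,\qquad
0\to P_{a^-}\to P_{a^+}\oplus M_m\to I_a\to0 .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basis}, $P_c$ and $I_c$ are the string modules formed by the parts of the two fans after and before $c$. This gives the first sequence.

The module $I_a$ is the sum of two submodules. One is the part of the fan up to $a$, a quotient of $M_m$. The other is generated by the dual of the longest turn at $p$ ending in $a$. That turn starts at $a^+$ and equals $a^+\to a^-\to a$. We obtain a surjection $P_{a^+}\oplus M_m\to I_a$, and a map from $P_{a^-}$ to its kernel given by the arrow $a^+\to a^-$ and the occurrence of $a^-$ just before $a$ in the fan. This map is injective, because turns at $m$ are detected in $M_m$ and turns at the other end of $a^-$ are detected in $P_{a^+}$. Counting basis elements shows that it is bijective onto the kernel.
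\end{proof}

We identify an outer region, a ring or a core with its set of outer arcs, spokes or inner arcs, respectively.

\begin{prop}\label{p:structure}\
\begin{enumerate}
\item[\emph{(a)}] Let $\Sigma$ be a union of outer regions, rings and cores which contains, with each ring, the adjacent outer region and core. Then $\cP(\Sigma)$ and $\cD(\Sigma^c)$ are invariant under $\nu^{\pm1}$.
\item[\emph{(b)}] For an outer region $O$ and a core $C$, the categories $\cP(O)$ and $\cP(C)$ are orthogonal in both directions, and $\nu\simeq\mathrm{id}$ on $\cP(C)$.
\item[\emph{(c)}] For a spoke $a$, the only spoke term in the minimal complex of $\nu P_a$ is $P_{a^*}[\eps_a]$, and $\nu S_a\simeq S_{a^*}[\eps_a]$. The simple modules of a ring are periodic of slope $v/(u+v)$, and at least one of them is not perfect.
\item[\emph{(d)}] The algebra $G_O$ is gentle, of injective dimension at most one.
\end{enumerate}
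\end{prop}
\begin{proof}
(a) By Lemmas~\ref{l:basis} and~\ref{l:res}, $\nu$ sends the projective generator of $\cP(\Sigma)$ to a two-term presilting object of $\cP(\Sigma)$ with the same number of summands. This object generates $\cP(\Sigma)$.

(b) No basis element joins an outer and an inner arc, and the algebra on the inner arcs is symmetric.

(c) Lemma~\ref{l:res} gives the first claim. It also computes $\Hom^*(P_x,\nu^{-1}S_b)=\Hom^*(I_x,S_b)$ for all arcs $x$ and spokes $b$, which gives the second. If $\eps_a=0$, then $S_a$ is a non-projective submodule of $P_{a^+}$. As $J$ has injective dimension at most one, $S_a$ has infinite projective dimension.

(d) The non-zero paths between outer arcs are the turns at boundary points, and two of them have non-zero product only if they follow each other in a fan. The bound follows from Lemma~\ref{l:res}.
\end{proof}

More precisely, $G_O$ is the gentle algebra of the dissection of $O$ by its outer arcs \cite{OPS,APS}. We call the faces of this dissection without boundary segments \emph{polygons}. They are the internal triangles of $O$, together with one $v$-gon for each adjacent ring. In the geometric model of $\cD^b(G_O)$ each polygon contains a marked point, its \emph{centre}.

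By \cite{Ka}, the singularity category of $G_O$ has one block for each polygon. This block is semisimple, and its indecomposable objects are the shifts of $\alpha G_O$ for any angle $\alpha$ of the polygon. For a spoke $a$ adjacent to $O$, Lemma~\ref{l:basis} gives
\begin{equation}\label{e:sing}
P_ae_O\simeq\alpha G_O,\qquad e_OJe_a\simeq G_O\,\alpha,
\end{equation}
where $\alpha$ is the angle of the polygon through which $a$ passes. Over a Gorenstein algebra, $\Hom(X,Y[j])$ agrees for large $j$ with the morphisms in the singularity category \cite{Bu}. Hence
\begin{equation}\label{e:tate}
\begin{array}{c}
\text{if $X,Y\in\cD^b(G_O)$ have non-zero components in a common block,}\\
\text{then $\Hom(X,Y[j])\neq0$ for arbitrarily large $j$.}
\end{array}
\end{equation}

\subsection{The graph as derived invariant}

Call an outer region \emph{thin} if it is an annulus without internal triangles. It then has a single polygon, with $v$ sides. Each side cuts off a disc containing one ear and a chain of other boundary triangles. So $d=v$, the region has $v+f$ outer arcs, and $\cP(O)$ is generated by the threads.

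\begin{lemma}\label{l:drift}
If $O$ is not thin, every drifting object of $\cD^b(G_O)$ is perfect.
\end{lemma}
\begin{proof}
Let $X$ have a non-zero component in the block of a polygon with centre $q$. The surface of $G_O$ is not a disc with a single centre, so there is a non-trivial curve from $q$ to a centre. In the model of \cite{OPS} it defines an object $Y$ with a non-zero component in that block. The threads correspond to boundary segments, which this curve does not meet, so $Y$ is right orthogonal to them. The same holds for all $F^nY$.

The first sequence of Lemma~\ref{l:res} now shows that $F^{n+1}Y$ and $F^nY$ have cohomology of the same dimension in each degree. If $X$ drifted, then $\Hom(X,Y[j])\simeq\Hom(F^nX,F^nY[j])$ would vanish for every $j$. This contradicts \eqref{e:tate}.
\end{proof}

For a ring $r$, let $\cR_r=\cD(\Sigma)$, where $\Sigma$ consists of $r$ and of the adjacent outer region if that region is thin. Put $\lambda_r=v/(u+v)$, and in the thin case $\mu_r=v/(v+f)$.

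\begin{lemma}\label{l:ring}
The slopes of the non-zero periodic objects of $\cR_r$ are $\lambda_r$ and, in the thin case, $\mu_r$. Those which are not perfect have slope $\lambda_r$.
\end{lemma}
\begin{proof}
These slopes are attained by the simple modules of $r$ and by the threads. Let $Y\neq0$ be periodic of slope different from $\lambda_r$. Then $\Hom^*(Y,S_a)=0$ for all $a\in r$, so the adjacent region $O$ is thin.

The cone of $Ye_O\Lt_{G_O}e_OJ\to Y$ is bounded above, has cohomology supported on $r$, and has no morphisms to shifts of the $S_a$. It is therefore zero. So $Ye_O\neq0$. Thus $Y$ is not orthogonal to the threads, and it has slope $\mu_r$.

The complex $Ye_O\Lt_{G_O}e_OJe_a\simeq Ye_a$ has bounded cohomology. By \eqref{e:sing} the module $D(e_OJe_a)$ is not perfect, and $G_O$ has only one polygon. By \eqref{e:tate}, $Ye_O$ is perfect, and hence so is $Y$.
\end{proof}

\begin{prop}\label{p:nec}
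If $J_T$ and $J_{T'}$ are derived equivalent, then $\cG(T)\simeq\cG(T')$.
\end{prop}

We identify the two derived categories compatibly with $\nu$, and use primes for the data of $T'$. For a core $C$, let $\cY_C$ be the thick subcategory generated by $\cD(C)$ and the $\cR_r$ of the adjacent rings. By Proposition~\ref{p:structure}(a) and Lemma~\ref{l:orth}, the $\cY_C$ are mutually orthogonal. Each is generated by the simple modules of a connected subquiver. So they are the blocks of their sum $\cY$, which is the right orthogonal of the projectives of the non-thin regions.

\begin{step}[The categories $\cY_C$]
We first show that every $X\in\cY$ drifts. For a perfect complex $P$, let $h_n(P)$ be the largest $j$ with $\Hom(F^{-n}P,X[j])\neq0$. The $P$ with $h_n(P)\to-\infty$ form a thick subcategory. It contains the projectives of the non-thin regions, for which all these spaces vanish. It also contains the inner projectives and the threads of the thin regions, which are periodic of positive slope. For a spoke $a$, the only spoke term of $F^{-(u+v)}P_a$ is $P_a[-v]$. Hence
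\[
h_{n+u+v}(P_a)\leq\max\bigl(h_n(P_a)-v,\ c_n\bigr)\qquad\text{with } c_n\to-\infty .
\]
So $h_n(P_a)\to-\infty$ as well, and $X$ drifts.

Conversely let $X$ drift, and let $e$ be the idempotent of the non-thin regions. Since $\thick(eJ)$ is $\nu$-invariant, $Xe$ drifts over $eJe$, and it is perfect by Lemma~\ref{l:drift}. We obtain a triangle $X_1\to X\to X_2\to X_1[1]$ with $X_1\in\thick(eJ)$ and $X_2\in\cY$. By Serre duality and $\nu$-invariance, $\thick(eJ)$ and $\cY$ are orthogonal in both directions. In particular the triangle splits.

Each $\cY_C$ contains a non-perfect object by Proposition~\ref{p:structure}(c). Thus the $\cY_C$ are exactly those blocks of the category of drifting objects which contain a non-perfect object. We obtain a bijection $C\mapsto C'$ with $\cY_C=\cY'_{C'}$.
\end{step}

\begin{step}[The inner projectives]
We claim that $\cP(C)=\cP'(C')$. If $C$ has no inner arcs, then $\cY_C=\cR_r$ with $\lambda_r=1$. By Lemma~\ref{l:ring}, all its non-perfect periodic objects have slope $1$, so $C'$ has no inner arcs either. Suppose then that both cores have inner arcs, so that all their rings have slope less than $1$.

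Let $X=P'_k$ with $k\in C'$. This is an indecomposable perfect object of $\cY_C$ with $\nu X\simeq X$. It has no morphisms to shifts of the simple modules at spokes or in other cores, by Lemma~\ref{l:slope} and Step~1. By Proposition~\ref{p:structure}(b), it lies in $\cP(C)$ or in $\cP(O)$ for a thin region $O$ joined to $C$.

Assume the latter. The threads of $O$ then have slope $1$, so $f=0$ and $G_O$ is a cyclic Nakayama algebra with $v$ simple modules and radical square zero. The top term of an indecomposable perfect complex over $G_O$ is indecomposable, and $\nu$ permutes the projectives cyclically. Hence $v=1$ and $G_O=K[x]/(x^2)$. The projectives of $C'$ are linked by non-zero morphisms, so they all lie in $\cP(O)$. As their sum is presilting, there is only one of them and its endomorphism algebra has dimension $2$. So $C'$ is a single arc with distinct ends.

Now $\cP(C)$ is orthogonal to $\cP'(C')$. The same argument with $T$ and $T'$ exchanged shows that $C$ is a single arc with distinct ends. Its only ring then has $(u,v)=(2,1)$. The valences of its two punctures add up to $5$, which is impossible. So $\cP'(C')\subseteq\cP(C)$, and the claim follows by symmetry.
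\end{step}

\begin{step}[Rings and outer regions]
By Step~2, the right orthogonal $\mathcal E$ of all inner projectives is the same for $T$ and $T'$. By Lemma~\ref{l:orth}, its blocks $\mathcal E_O$ correspond to the outer regions, each taken together with its rings. The blocks of $\mathcal E\cap\cY$ are the $\cR_r$. The inclusions $\cR_r\subseteq\mathcal E_O$ and $\cR_r\subseteq\cY_C$ describe the incidences in $\cG(T)$. We obtain an isomorphism of the underlying graphs. It preserves thinness, as $O$ is thin exactly when $\mathcal E_O\subseteq\cY$.

By Lemma~\ref{l:ring}, it also preserves $\lambda_r$ and, in the thin case, $\mu_r$. The rank of $K_0(\cR_r)$ is $v/\lambda_r$ in the non-thin case and $v/\lambda_r+v/\mu_r$ in the thin case. So $u$ and $v$ are preserved, and so is $f$ in the thin case. For a thin region, $v$ and $f$ determine the derived equivalence class of $G_O$, since its surface has genus zero \cite{APS}. For a non-thin region, $\per G_O\simeq\cP(O)$ consists of the perfect objects of $\mathcal E_O$ which are left orthogonal to $\cY$. So $G_O$ and $G'_{O'}$ are derived equivalent in both cases.
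\end{step}

\begin{step}[The labels of the cores]
Let $C$ have genus $g$, with $p$ punctures, $E>0$ inner arcs, $t$ triangles and $b$ rings. Put $\beta=1$ if its graph is bipartite and $\beta=0$ otherwise. By Lemma~\ref{l:basis}, the Cartan matrix of the algebra on $C$ is $N^TN$, where $N$ is the incidence matrix between punctures and inner arcs, a loop counting twice. Its rank is $p-\beta$. So $\cP(C)$ determines $E$ and $p-\beta$. The relations
\[
2E=3t+\sum_r u_r,\qquad p-E+t+b=2-2g
\]
now determine $t$ and the parity of $p$, hence $\beta$, $p$ and $g$. This proves Proposition~\ref{p:nec}.\qed
\end{step}

\subsection{Changing the outer regions}

From now on we fix an isomorphism $\cG(T)\simeq\cG(T')$. Let $\Gamma$ be the Ginzburg algebra of $T$, with indecomposable summands $\Gamma_x$.

\begin{prop}\label{p:outer}
There is a separated triangulation $T''$ of $S$ such that $J_{T''}$ is derived equivalent to $J_T$, the inner arcs and the labelled graph of $T''$ are those of $T$, and the dissected outer regions of $T''$ are isomorphic to those of $T'$, compatibly with the rings.
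\end{prop}
\begin{proof}
Let $e$ be the idempotent of all outer arcs. Put $G=eJ_Te$, and define $G'$ in the same way for $T'$.

By \cite[Theorems A and C]{Op}, a derived equivalence between gentle algebras acts on curves through a diffeomorphism of their surfaces preserving the line fields, and every such self-diffeomorphism is induced by an autoequivalence. Two centres of polygons with the same number of sides have the same winding number, so a half twist exchanging them preserves the line field up to homotopy. We can therefore choose a derived equivalence between $G$ and $G'$ which matches the singularity block of each ring with that of the corresponding ring.

Let $X\in\per G\subseteq\per J_T$ be the associated tilting complex, with $\End X\simeq G'$. It is stable by Proposition~\ref{p:structure}. Lift it to $Y$ by Proposition~\ref{p:stable}(c). Let $M$ be the basic silting object which contains $Y$ and has the same image as $\Gamma$ in $\per\Gamma/\thick(e\Gamma)$. By Proposition~\ref{p:stable}(b), applied first to $\Gamma$ and then to $M$, it is stable. So $J_T$ is derived equivalent to $\End M\simeq J_{T''}$ for a tagged triangulation $T''$ of $S$. It remains to identify $T''$.

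Besides $Y$, the object $M$ has one summand $M_x$ for each spoke or inner arc $x$ of $T$, isomorphic to $\Gamma_x$ in the quotient. For inner $x$ we have $M_x=\Gamma_x$, since $\Gamma_x$ is orthogonal to $\thick(e\Gamma)$ by Proposition~\ref{p:structure}(b) and Lemma~\ref{l:compare}.

For a puncture $p$, let $\deg_p$ of a tagged arc be the number of its plain ends at $p$ minus the number of its notched ends at $p$. All exchange relations are homogeneous for this count. So it extends to a homomorphism on the Grothendieck group of the cluster category. This homomorphism vanishes on $\thick(e\Gamma)$. Hence the summands of $Y$ are outer arcs, and for a spoke $a$ of $T$ the summand $M_a$ is a spoke with a plain end at the same puncture as $a$. Thus $T''$ is an ideal triangulation with the same inner arcs and the same valences as $T$.

Let $e''$ be the idempotent of its outer arcs. Then $e''J_{T''}e''\simeq G'$, and $\thick(e''J_{T''})$ is $\nu$-invariant. Moreover $P''_ae''\simeq\RHom(X,\pi M_a)$, and $\pi M_a$ differs from $P_a$ by an object of $\per G$. By \eqref{e:sing},
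\begin{equation}\label{e:block}
P''_ae''\ \text{ is a non-zero object in the singularity block of $G'$ prescribed for the ring of $a$.}
\end{equation}

We check that $T''$ is separated. If a fan of $T''$ began with a spoke $a$ and contained an outer arc $c$, then by Lemma~\ref{l:basis} the simple module at $a$ would lie in the top of $I''_c$. This contradicts $\nu$-invariance. Suppose that a boundary segment lies in a triangle with a puncture. The fan at one of its ends begins with a spoke, so it consists of spokes. The next boundary segment then also lies in a triangle with a puncture. Continuing, we find that all arcs on this boundary component are spokes. For these $P''_ae''=0$, which contradicts \eqref{e:block}.

The equivalence does not change the simple modules at spokes and inner arcs. So $T''$ has the same rings as $T$, adjacent to the same cores, and they have the same labels by Proposition~\ref{p:structure}(c).

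Finally, a gentle algebra with radical $R$ determines its dissection. Indeed, the number of non-zero paths through the vertices $i_0,\dots,i_k$ is the dimension of the image of $e_{i_0}Re_{i_1}\cdots Re_{i_k}$ in $R^k/R^{k+1}$. These numbers determine the fans, starting from the longest. So the outer regions of $T''$ and $T'$ are isomorphic. A polygon is determined by its set of sides, since two polygons with the same sides would form a closed surface. This set consists of the projectives occurring arbitrarily far in the minimal resolution of a non-zero object of its block. By \eqref{e:sing} and \eqref{e:block}, each ring is attached to the prescribed polygon.
\end{proof}

\subsection{Changing the cores}\label{s:core}

Let $C$ be a core with inner arcs. Let $H$ be the marked surface formed by its triangles and those of its rings, so that each ring gives a boundary component with $v$ marked points. Choose a set $\Delta$ of points, one in each triangle.

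A \emph{decorated triangulation} $\bT$ is a triangulation of $H$ with one point of $\Delta$ in each triangle, taken up to isotopy in $H\setminus\Delta$. Each arc of $\bT$ has a \emph{dual arc}, which joins the points of $\Delta$ in the two adjacent triangles. There is also a line field $\eta_\bT$ on the complement of $\Delta$ and the punctures. It is tangent to the arcs and the boundary, and has a three-pronged singularity at each point of $\Delta$.

The line fields of two decorated triangulations differ by a class in $H^1(H,\partial H)\simeq H_1(H)$. A flip does not change the line field up to homotopy. A braid changes it by its Abel--Jacobi class, the sum of the paths traced by the points of $\Delta$. We use the results of Qiu and Zhou, which extend those of King and Qiu \cite{KQ} to punctured surfaces, in the following form.

\begin{thm}[{\cite[Theorems C and D]{QZ25}}]\label{t:QZ}
Let $\bT$ and $\bT'$ be decorated triangulations of $H$ whose line fields are homotopic relative to the boundary, and let $\Gamma_H$ be the Ginzburg algebra of $\bT$. There is a silting object $M$, obtained from $\Gamma_H$ by iterated mutation, with the following properties.
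\begin{enumerate}
\item[\emph{(a)}] Its tagged triangulation is that of $\bT'$, up to changing all tags at some punctures.
\item[\emph{(b)}] If $x\in\bT$ and $x'\in\bT'$ have the same dual arc, then the simple object of $M$ at $x'$ is a shift of $S_x$.
\end{enumerate}
\end{thm}

Here the simple objects of $M$ are those of the heart of its t-structure. In the terms of \cite{QZ25}, the Abel--Jacobi class distinguishes the components of the flip graph, which gives (a). The isomorphism between the braid twist group and the cluster braid group makes the half twist along a dual arc act as the spherical twist along the corresponding simple object. This gives (b), because a spherical twist determines its spherical object up to shift.

\begin{prop}\label{p:core}
Let $H'$ be the corresponding part of $T'$, and fix an orientation-preserving identification of $\partial H'$ with $\partial H$ which respects the marked points and the matching of the rings. Let $T_1$ be obtained from $T$ by replacing $H$ with $H'$. Then $J_{T_1}$ and $J_T$ are derived equivalent.
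\end{prop}
\begin{proof}
Let $\bT$ be the decorated triangulation of $H$ given by $T$. The arcs dual to the spokes of a ring $r$ form a simple closed curve $\rho_r$ through $u_r+v_r$ points of $\Delta$. It cuts off a collar of a boundary component. Let $H^\circ$ be the complement in $H$ of the closed collars, the punctures and $\Delta$.

The ends of $H^\circ$ correspond to the rings, triangles and punctures of $C$. The winding number of $\eta_\bT$ at an end depends only on $u_r$ for a ring, is the same for all triangles, and is zero for a puncture. The surface $H^\circ$ retracts onto the graph of inner arcs with its vertices replaced by circles. So $\eta_\bT$ is orientable on $H^\circ$ if and only if this graph is bipartite.

By \cite[Theorem 1.2.4]{LP}, a line field is determined up to diffeomorphism and homotopy by its winding numbers at the ends, together with a greatest common divisor in genus one, and with orientability and an Arf invariant in higher genus. If some end has winding number zero, the greatest common divisor is determined by orientability and the Arf invariant does not occur. The cores $C$ and $C'$ have the same labels, and hence the same number of triangles. So there is an orientation-preserving diffeomorphism $H'^\circ\to H^\circ$ which matches the ends as prescribed and preserves the line fields up to homotopy.

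Extend it to a diffeomorphism $H'\to H$ which sends $\rho'_r$ to $\rho_r$ and $\Delta'$ to $\Delta$ and is the given map on the boundary. Let $\bT'$ be the image of the triangulation of $H'$. The difference of $\eta_{\bT'}$ and $\eta_\bT$ vanishes on all closed curves, so as a class in $H_1(H)$ it is a combination of the $[\rho_r]$. The braid moving each point of $\Delta$ on $\rho_r$ to the next one has Abel--Jacobi class $\pm[\rho_r]$, and it permutes the dual arcs in $\rho_r$. After applying powers of these braids to $\bT'$, the two line fields are homotopic relative to the boundary. The spokes of $\bT$ and $\bT'$ still have the same dual arcs.

Now apply Theorem~\ref{t:QZ}. The quotient of $\per\Gamma$ by the $\Gamma_x$ with $x$ outside $H$ is $\per\Gamma_H$ \cite[Section~7]{Ke}. So we may perform the same mutations in $\per\Gamma$. We obtain a silting object $M$ which contains these $\Gamma_x$ and has $\End M\simeq J_{T_1}$. Its simple objects at the spokes are shifts $S_a[n_a]$, where we index the spokes of $T_1$ by those of $T$. By Proposition~\ref{p:stable}(a), it is enough to prove that $M$ is stable.

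Let $Y$ be the sum of the summands of $M$ at the outer and inner arcs. Then $\thick Y$ is the left orthogonal of the $S_a$. So it is generated by the $\Gamma_x$ with $x$ outer or inner, and is the orthogonal sum of an outer and an inner part. The outer summands of $Y$ are unchanged and are stable. The remaining summands form a silting object $Y_0$ of the inner part.

Put $X=\pi Y_0$. Then $\nu X\simeq X$ and $FX\simeq X[1]$ by Proposition~\ref{p:structure}(b). Let $s$ be maximal with $\Hom(X,X[s])\neq0$. Lemma~\ref{l:compare} gives $\Hom(Y_0,Y_0[s])\neq0$, so $s=0$. The same lemma then shows that $Y_0$ is stable. Hence $Y$ is stable.

In $\per\Gamma/\thick Y$, the summand $M_a$ at a spoke $a$ is $\Gamma_a[n_a]$. By Proposition~\ref{p:structure}(c), in this quotient
\[
\nu M_a\simeq M_{a^*}[\eps'_a],\qquad FM_{a^*}\simeq M_a[1-\eps'_a],\qquad\text{where }\ \eps'_a=\eps_a+n_a-n_{a^*}.
\]
The arrow between $a$ and $a^*$ gives $\Hom_\Gamma(S_a,S_{a^*}[1+\eps_a])\neq0$. So there is a non-zero morphism of degree $1+\eps'_a$ from $S_a[n_a]$ to $S_{a^*}[n_{a^*}]$. These are distinct simple objects of a heart in a $3$-Calabi--Yau category, so the degree is $1$ or $2$. Thus $\eps'_a\in\{0,1\}$, and the image of $M$ in the quotient is stable. By Proposition~\ref{p:stable}(b), $M$ is stable.
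\end{proof}

\subsection{Putting everything together}

The implication (b) $\Rightarrow$ (a) of the theorem is Proposition~\ref{p:nec}. Suppose that (a) holds. By Proposition~\ref{p:outer}, we may assume that the outer regions of $T$ and $T'$ are identified, compatibly with the rings. A core without inner arcs forms, together with its ring, a $v$-gon triangulated by $v$ spokes. This is the same in $T$ and $T'$ and is invariant under rotation. We apply Proposition~\ref{p:core} to the other cores, one at a time. The result is a triangulation isomorphic to $T'$ whose Jacobian algebra is derived equivalent to $J_T$. This proves the theorem and Corollary~\ref{c:frozen}.\qed

\section{Numerical invariants for the derived equivalence classes}\label{s:num}

We now spell out the label of an outer region $O$, following \cite{APS}. Let $g$ be the genus of $O$ and $t$ its number of internal triangles. Let $(d_i,f_i)$ be the numbers of ears and of other boundary triangles on its boundary components, and let $v_r$ run over its rings.

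Consider a simple closed curve $\gamma$ in $O$ which crosses the outer arcs. Each time it passes through a polygon, it cuts off $k$ corners on the side away from the centre. Up to a global sign, its winding number $w(\gamma)$ is the sum of the terms $\pm(k-1)$, where the sign records whether these corners lie to the left or to the right. Choose curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ forming a standard system of handles.

The label of $O$ is determined by $g$, $t$, the multiset of the $(d_i,f_i)$, the $v_r$, and the following further invariant.

\begin{center}
\begin{tabular}{|l|p{11cm}|}
\hline
Case & Further invariant\\ \hline
$g=0$ or $t>0$ & none\\ \hline
$g=1$, $t=0$ & the greatest common divisor of $w(\alpha_1)$, $w(\beta_1)$, the $v_r-2$ and the $d_i+2$\\ \hline
$g\geq2$, $t=0$ & whether all $w(\alpha_j)$, $w(\beta_j)$, $v_r$ and $d_i$ are even; if they are, and all $v_r$ and $d_i$ are $2$ modulo $4$, also the Arf invariant $\sum_j\bigl(\tfrac12w(\alpha_j)+1\bigr)\bigl(\tfrac12w(\beta_j)+1\bigr)$ modulo $2$\\ \hline
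\end{tabular}
\end{center}

Conversely, the labels of $O$ and of its rings determine all these numbers. Condition (a) of the theorem can therefore be checked directly on the triangulations.

\begin{proof}[Proof of Corollaries \ref{c:surface} and \ref{c:op}]
The genus of $S$ is the sum of the genera of the outer regions and cores and the first Betti number of $\cG(T)$. Its boundary components carry $2d_i+f_i$ marked points, and its punctures are those of the cores. This proves Corollary~\ref{c:surface}.

The opposite of $J_T$ is the Jacobian algebra of the mirror image of $T$. Reflection changes only the signs of the $w(\alpha_j)$ and $w(\beta_j)$, which affects none of the labels. This proves Corollary~\ref{c:op}.
\end{proof}

\section{Two examples}

\begin{eg}[The once-punctured disc]
Here $\cG(T)$ is a single edge, labelled $(0,v)$ where $v$ is the valence of the puncture. The outer region has genus zero and $v+t$ ears. So the derived equivalence class is given by the triple $(v,f,t)$. This recovers the classification of the standard forms $(d_2)$ in \cite{BHLD}.
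\end{eg}

\begin{eg}[The once-punctured torus with one boundary component]
Triangulate a hexagon by six spokes from a central puncture. Glue its sides according to one of the words
\[
a\,b\,a^{-1}b^{-1}c\,c'\qquad\text{or}\qquad a\,b\,c\,a^{-1}b^{-1}c',
\]
and attach an ear to each of $c$ and $c'$. We obtain two separated triangulations, with ten arcs each, of the once-punctured torus with four marked points on one boundary component.

In both cases $\cG(T)$ is a single edge labelled $(0,6)$, and the outer region has $g=1$, $t=0$ and $(d,f)=(2,0)$. The curves crossing $a$ and $b$ cut off two corners of the hexagon for the first word and three for the second. Their winding numbers are therefore $\pm1$ and $\pm2$, respectively, and the greatest common divisors are $1$ and $2$. The two Jacobian algebras are not derived equivalent, although the triangulations have the same valence at the puncture and the same number of triangles of each kind.
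\end{eg}

\begin{thebibliography}{99}\small
\bibitem{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem{ALP} C. Amiot, D. Labardini-Fragoso, P.-G. Plamondon, \emph{Derived invariants for surface cut algebras II: the punctured case}, arXiv:1606.07364.
\bibitem{APS} C. Amiot, P.-G. Plamondon, S. Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023).
\bibitem{An} M. Antipov, \emph{Derived equivalence of symmetric special biserial algebras}, J. Math. Sci. 147 (2007).
\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin, P.-G. Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory 4 (2010).
\bibitem{AAG} D. Avella-Alaminos, C. Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra 212 (2008).
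\bibitem{Ba} J. Bastian, \emph{Mutation classes of $\tilde A_n$-quivers and derived equivalence classification of cluster tilted algebras of type $\tilde A_n$}, Algebra Number Theory 5 (2011).
\bibitem{BHLE} J. Bastian, T. Holm, S. Ladkani, \emph{Derived equivalence classification of the cluster-tilted algebras of Dynkin type $E$}, arXiv:0906.3422.
\bibitem{BHLD} J. Bastian, T. Holm, S. Ladkani, \emph{Towards derived equivalence classification of the cluster-tilted algebras of Dynkin type $D$}, arXiv:1012.4661.
\bibitem{BV} A. B. Buan, D. F. Vatne, \emph{Derived equivalence classification for cluster-tilted algebras of type $A_n$}, J. Algebra 319 (2008).
\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Amer. Math. Soc., 2021.
\bibitem{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I}, Selecta Math. 14 (2008).
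\bibitem{ES} K. Erdmann, A. Skowro\'nski, \emph{Weighted surface algebras}, J. Algebra 505 (2018).
\bibitem{FST} S. Fomin, M. Shapiro, D. Thurston, \emph{Cluster algebras and triangulated surfaces I}, Acta Math. 201 (2008).
\bibitem{GLS} C. Geiss, D. Labardini-Fragoso, J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016).
\bibitem{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{Ka} M. Kalck, \emph{Singularity categories of gentle algebras}, Bull. Lond. Math. Soc. 47 (2015).
\bibitem{Ke} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).
\bibitem{KR} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).
\bibitem{KY} B. Keller, D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
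\bibitem{KQ} A. King, Y. Qiu, \emph{Cluster exchange groupoids and framed quadratic differentials}, Invent. Math. 220 (2020).
\bibitem{LF1} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. Lond. Math. Soc. 98 (2009).
\bibitem{LF4} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, part IV}, Selecta Math. 22 (2016).
\bibitem{La10} S. Ladkani, \emph{Perverse equivalences, BB-tilting, mutations and applications}, arXiv:1001.4765.
\bibitem{La12} S. Ladkani, \emph{On Jacobian algebras from closed surfaces}, arXiv:1207.3778.
\bibitem{La16} S. Ladkani, \emph{From groups to clusters}, arXiv:1608.00321.
\bibitem{LP} Y. Lekili, A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).
\bibitem{Op} S. Opper, \emph{On auto-equivalences and complete derived invariants of gentle algebras}, arXiv:1904.04859.
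\bibitem{OPS} S. Opper, P.-G. Plamondon, S. Schroll, \emph{A geometric model for the derived category of gentle algebras}, arXiv:1801.09659.
\bibitem{OZ} S. Opper, A. Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, arXiv:2103.12049.
\bibitem{Pl} P.-G. Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. 227 (2011).
\bibitem{QZ17} Y. Qiu, Y. Zhou, \emph{Cluster categories for marked surfaces: punctured case}, Compos. Math. 153 (2017).
\bibitem{QZ25} Y. Qiu, Y. Zhou, \emph{Decorated marked surfaces with vortices: cluster braid group vs.\ braid twist group}, arXiv:2511.00438.
\bibitem{Ri} J. Rickard, \emph{Derived equivalences as derived functors}, J. Lond. Math. Soc. 43 (1991).
\end{thebibliography}

\end{document}
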